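\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\I{{\mathbb I}}
\def\N{{\mathcal N}}
\def\C{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cA{{\mathcal A}}

\title{Stability and size-independent delay bounds under queue-based CSMA: finite and infinite networks in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the queue-based CSMA algorithm, in which a node of a wireless network knows only its own queue length and whether a neighbour is transmitting. We prove that in two-dimensional networks, at every load below capacity, this algorithm can be tuned so that queue lengths and mean delays are bounded independently of the number of nodes. The bounds hold at every node and at all times, for arbitrary non-uniform traffic, and the queue-length tails are exponential. Earlier size-independent bounds required a low load or a modified algorithm.

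The proof shows that the algorithm nearly maximises a utility function in every ball of a given radius, within a time that does not depend on the network. No bound on the mixing time is needed. As a consequence we obtain stability of infinite two-dimensional networks. We also prove a weaker statement in higher dimensions, and show that the uniform bound is false on trees.
\end{abstract}

\section{Introduction}

This paper is about delays in large random-access networks. Such a network is described by a {\em conflict graph}. Every node $i\in\N$ of the graph has a queue $X_i$, fed by packets arriving at rate $\lambda_i$, and adjacent nodes may not transmit together. The set of transmitting nodes, or {\em schedule}, is therefore an independent set. The achievable long-term service rates form the convex hull $\C$ of the independent sets, and we say that the {\em load} is at most $\rho$ if $\bar\lambda\in\rho\,\C$.

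Under {\em queue-based CSMA} (carrier-sense multiple access) each node acts at the rings of its own Poisson clock. If it hears no neighbour, it transmits until its next ring with probability $e^{w_i}/(1+e^{w_i})$, where the {\em weight} $w_i=g(X_i)$ is a function of its queue length. Otherwise it is silent. Algorithms of this type were introduced by Jiang and Walrand \cite{JW} and by Rajagopalan, Shah and Shin \cite{RSS}. Suitable versions stabilise any finite network at any load $\rho<1$ (see \cite{SS12,GS}), as does the centralised MaxWeight algorithm \cite{TE}.

Their main weakness is delay. The stability proofs rely on the schedule of the whole network reaching equilibrium before the weights have changed appreciably, and the resulting estimates grow at least exponentially with the number of nodes $N$. For general conflict graphs, Shah, Tse and Tsitsiklis \cite{STT} showed under a complexity-theoretic hypothesis that no computationally efficient algorithm combines high throughput with low delay. Wireless networks, however, are usually laid out in the plane, and there one may hope for {\em order-optimal} delay, which means delay bounded independently of $N$. The obstacle is that equilibrium is slow to arrive even on the square grid. With large fixed weights the schedule stays close to one of the two chessboard patterns for a very long time \cite{Borgs}, and meanwhile the other half of the nodes starve. Lower bounds on delays in CSMA networks may be found in \cite{BBL}.

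One line of work avoids this obstacle by restricting the load so that the schedule mixes rapidly. Jiang, Leconte, Ni, Srikant and Walrand \cite{JLNSW} consider graphs of bounded degree and arrival rates in a fixed fraction of $\C$. They obtain queues of order $\log N$ per node with fixed weights, and a total queue of order $N^3\log N$ with queue-based weights. Subramanian and Alanyali \cite{SA} obtain size-independent bounds, also for sufficiently low loads.

A second line of work changes the algorithm. Shah and Shin \cite{SS10} obtain order-optimal delay on graphs of polynomial growth by freezing a small set of nodes which cuts the network into bounded pieces; the nodes have to cooperate in order to select this set. Lotfinezhad and Marbach \cite{LM} propose to switch off all nodes periodically (``unlocking''). They derive order-optimal delay for the torus with uniform traffic by a mean-field analysis, and support it for general geometric networks by simulation. Other proposals interleave many copies of the schedule process \cite{HL,Lee}. To the best of our knowledge it has remained open, even for the square grid with uniform traffic, whether queue-based CSMA itself can achieve order-optimal delay at loads close to $1$.

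We show that it can, in every two-dimensional network. Assume that each ball of radius $r\ge1$ in the conflict graph has at most $Dr^2$ nodes, and that the load is at most $\rho<1$. We take
$$
g(x)=\min\{\gamma x,M\},
$$
which is in essence the constant-step version of the rule of \cite{JW}. Our main result (Theorem~\ref{thm:main}) gives $\gamma$, $M$ and $C$, depending only on $D$ and $\rho$, such that
$$
\P(X_i(t)>C+y)\le e^{-y/C}\quad\text{for all nodes $i$ and all $t,y\ge0$}
$$
when the queues are initially empty. The same bound holds in the stationary regime. The nodes exchange no messages, share no clock, and know neither the graph nor the arrival rates.

Our starting point is the method of Shneer and Stolyar \cite{ShSt}. They note that service rates $\bar\psi$ which maximise a utility $\sum_i g(x_i)h(\psi_i)$ over $\C$ satisfy
\begin{equation}\label{eq:source}
\sum_i g(x_i)h'(\nu_i)(\psi_i-\nu_i)\ge0\quad\text{for every }\bar\nu\in\C .
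\end{equation}
This one inequality controls the drift of a Lyapunov function built from the primitive of $g$. For periodic networks it gives moment bounds which do not depend on the size, and these in turn give a stationary regime for the infinite network. In \cite{ShSt} the rates are exact maximisers at every instant. The rates of CSMA are not even a function of the queue lengths. We prove that they nevertheless satisfy an approximate form of \eqref{eq:source}, with linear $h$, {\em in each ball separately} and after averaging over a time which depends on the radius but not on the network.

To see why this is possible, think again of the grid. Either chessboard pattern is nearly optimal as long as the weights are nearly equal, so there is no need to move between them. Once the starving nodes in some region have gained enough weight, the pattern can be improved inside a ball of bounded radius. The difficulty is to show that the rest of the network, which is far from equilibrium, cannot keep preventing this improvement. For this we adapt the free-energy argument by which Holley and Stroock \cite{HS} proved that stationary measures of two-dimensional stochastic Ising models are Gibbs (see also \cite[Chapter IV]{Liggett}). Their argument is for strictly positive flip rates. We need a quantitative, finite-time version for blocked nodes whose rates vanish, and Lemma~\ref{lem:deletion} supplies the missing estimate. Finally, having no periodicity to rely on, we use one spatially discounted Lyapunov function for each node.

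The result has limitations. The parameters $\gamma$ and $M$ depend on the load, as do the parameters of the algorithms in \cite{SS10,LM}. Our bound on $C$ is doubly exponential in a power of $D/(1-\rho)$, so it settles the dependence on the network size but is not a practical estimate. In dimension three and higher we prove only a weaker statement.

In summary, we establish the following.
\begin{itemize}
\item In two-dimensional networks, CSMA with arbitrary bounded weights is locally almost utility-maximising after a size-independent time, from any initial schedule (Theorem~\ref{thm:local}).
\item At any load below $1$, suitably tuned queue-based CSMA is stable on such networks. Its queue-length tails and mean delays are bounded uniformly in the network, the node and time (Theorem~\ref{thm:main} and Corollary~\ref{cor:delay}).
\item The same algorithm is stable on infinite two-dimensional networks, with no symmetry or periodicity assumptions (Theorem~\ref{thm:infinite}).
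\item Under any polynomial growth, all but an arbitrarily small fraction of the queues can be kept bounded (Theorem~\ref{thm:poly}). On trees of degree at most $3$, no weight function gives a uniform bound at high loads (Theorem~\ref{thm:trees}).
\end{itemize}

\subsection{Structure of the paper}

Section~\ref{sec:utility} introduces the model and proves local utility maximisation for an auxiliary system whose weights are fixed. Section~\ref{sec:finite} returns to queue-based weights and contains the main result. Infinite networks are treated in Section~\ref{sec:infinite}. Section~\ref{sec:other} discusses graphs which are not two-dimensional.

\subsection{Basic notation, conventions and definitions}

A bar denotes a vector indexed by the nodes, as in $\bar x=(x_i)$, and $\I$ denotes an indicator. The graph distance is $d(i,j)$; it is infinite between different components, and $\beta^\infty=0$ for $\beta\in(0,1)$. We write $B_r(v)=\{i: d(v,i)\le r\}$, or just $B_r$ when the centre is clear, and $B_{-1}=\emptyset$. The set $\N_i=B_1(i)$ consists of $i$ and its neighbours. For weights $\bar w$ and a set of nodes $\zeta$ we put $w(\zeta)=\sum_{i\in\zeta}w_i$. Logarithms are natural, and $0\log0=0$.

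A finite network is called {\em stable} if its state at integer times is a positive Harris recurrent Markov chain. Following \cite{ShSt}, an infinite network is called stable if this chain has a stationary distribution under which all queues are finite.

\section{Finite networks: model and local utility maximisation}\label{sec:utility}

\subsection{Model and assumptions}\label{sec:model}

We use the wireless model of \cite{SS12}. The conflict graph has a finite node set $\N$. At each time $k=1,2,\ldots$ node $i$ receives $\xi_i(k)$ packets of unit size, where the $\xi_i(k)$ are independent Bernoulli random variables with means $\lambda_i$. The schedule $\sigma(t)$, $t\ge0$, is an independent set, and its elements are called {\em active}. An active node transmits its packets at unit speed, in order of arrival, so that
\begin{equation}\label{eq:dynamics}
X_i(t)=X_i(0)+\sum_{1\le k\le t}\xi_i(k)-\int_0^t\I\bigl(i\in\sigma(s),\,X_i(s)>0\bigr)\,ds .
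\end{equation}
An active node blocks its neighbours even when its queue is empty.

Each node has a Poisson clock of rate $1$, and each ring carries a {\em mark} which is uniform on $[0,1]$. Clocks, marks and arrivals are all independent. Let
$$
p(w)=\frac{e^w}{1+e^w},\qquad g(x)=\min\{\gamma x,M\},
$$
where $\gamma>0$ and $M\ge1$. A node changes its status only when its clock rings. After a ring at time $t$ with mark $U$, node $i$ is active if and only if none of its neighbours is active and $U\le p(g(X_i(t)))$.

We fix an integer $D\ge2$ and a number $\varepsilon\in(0,1)$, and impose two conditions.

\medskip
{\it Condition (Q):} $|B_r(v)|\le Dr^2$ for all nodes $v$ and all integers $r\ge1$.

\smallskip
{\it Condition (L):} there is $\bar\nu\in\C$ such that $\lambda_i\le\nu_i-\varepsilon$ for all $i$, where $\C$ is the convex hull of the indicator vectors of the independent sets.

\begin{remark}
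Place the nodes anywhere in the plane, with at most $n_0$ of them in any unit square, and allow conflicts only between nodes within Euclidean distance $\ell_0$, where $n_0$ and $\ell_0$ are positive integers. Then (Q) holds with $D=n_0(2\ell_0+1)^2$. For square grids and two-dimensional tori it holds with $D=5$.
\end{remark}

\begin{remark}
Under (Q) all degrees are smaller than $D$. The graph can thus be coloured with $D$ colours, and the constant vector $1/D$ lies in $\C$. By convexity, if the load is at most $\rho<1$, then (L) holds with $\varepsilon=(1-\rho)/D$.
\end{remark}

\subsection{Auxiliary system with fixed weights}\label{sec:fixed}

In the rest of Section~\ref{sec:utility} we replace $g(X_i(t))$ by arbitrary constants $w_i\in[0,M]$. The schedule is then an irreducible finite Markov chain. An inactive node with no active neighbour becomes active at rate $p_i=p(w_i)$, and an active node becomes inactive at rate $q_i=1-p_i$. Note that
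$$
p_i\ge 1/2,\qquad q_i\ge e^{-M}/2,\qquad q_i/p_i=e^{-w_i}.
$$
Let $\mu_t$ be the distribution of the schedule at time $t$, for an arbitrary initial schedule. For $t>0$ it gives positive mass to every independent set. We first show that removing a node from a schedule cannot make it much less likely, however large the network is.

\begin{lemma}\label{lem:deletion}
Let $\kappa=e^{-M}/(2D+4)$. For every $t\ge1$, every node $j$ and every independent set $\sigma$ disjoint from $\N_j$,
$$
\mu_t(\sigma)\ge\kappa\,\mu_t(\sigma\cup\{j\}).
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:deletion}]
Consider the vectors $u^0_t(\sigma)=\mu_t(\sigma)$ and $u^1_t(\sigma)=\mu_t(\sigma\cup\{j\})$, indexed by the independent sets $\sigma$ disjoint from $\N_j$. Let $\cA$ be the transposed generator of the auxiliary system on the graph with $\N_j$ removed. A node outside $\N_j$ changes its status at the same rate in $\sigma$, in $\sigma\cup\{j\}$, and in this smaller system. The forward equations therefore give, component-wise,
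$$
\dot u^1=\cA u^1+p_ju^0-q_ju^1,\qquad \dot u^0\ge\cA u^0+q_ju^1-Du^0 .
$$
In the second relation we bounded the total activation rate in $\N_j$ by $D$, and dropped the inflow caused by neighbours of $j$ becoming inactive.

Put $\kappa_t=\kappa\min\{t,1\}$ and $z_t=u^0_t-\kappa_tu^1_t$. For $t\neq1$,
\begin{align*}
\dot z&\ge\cA z-(D+1)u^0+(q_j-\kappa)u^1\\
&=\cA z-(D+1)z+\bigl(q_j-\kappa-(D+1)\kappa_t\bigr)u^1\ \ge\ \cA z-(D+1)z,
\end{align*}
because $q_j\ge(D+2)\kappa$. The matrices $e^{s\cA}$, $s\ge0$, have non-negative entries, and $z_0\ge0$. Variation of constants gives $z_t\ge0$ for all $t$.
\end{proof}

We now measure how far a distribution $\mu$ of the schedule is from detailed balance when it is observed in a set of nodes $\Lambda$. Let $\mu_\Lambda$ be the distribution of $\sigma\cap\Lambda$. For $i\in\Lambda$ and an independent set $\zeta\subset\Lambda\setminus\N_i$, the probability flows from $\zeta$ to $\zeta\cup\{i\}$ and back are
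$$
a_i^\Lambda(\zeta)=p_i\,\mu(\sigma\cap\Lambda=\zeta,\ \sigma\cap\N_i=\emptyset),\qquad
b_i^\Lambda(\zeta)=q_i\,\mu_\Lambda(\zeta\cup\{i\}).
$$
Summing over all such $\zeta$, define
$$
J_i^\Lambda(\mu)=\sum_\zeta\bigl|a_i^\Lambda(\zeta)-b_i^\Lambda(\zeta)\bigr|,\qquad
H_i^\Lambda(\mu)=\sum_\zeta\Bigl(\sqrt{a_i^\Lambda(\zeta)}-\sqrt{b_i^\Lambda(\zeta)}\Bigr)^2 .
$$
These quantities satisfy
\begin{equation}\label{eq:HJ}
H_i^\Lambda\le1,\qquad J_i^\Lambda\le\sqrt{2H_i^\Lambda},\qquad H_i^\Lambda\le H_i^{\Lambda'}\ \text{ for }\Lambda\subset\Lambda'.
\end{equation}
The first two bounds follow from $\sum_\zeta(a_i^\Lambda+b_i^\Lambda)\le1$ and the Cauchy--Schwarz inequality. For the third, note that $a_i^\Lambda(\zeta)$ is the sum of $a_i^{\Lambda'}(\zeta')$ over all $\zeta'$ with $\zeta'\cap\Lambda=\zeta$, that the same is true of $b$, and that $\sum\sqrt{ab}\le\sqrt{\sum a\sum b}$.

The {\em free energy} in $\Lambda$ is
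$$
\Phi_\Lambda(\mu)=\sum_\zeta\mu_\Lambda(\zeta)\bigl(\log\mu_\Lambda(\zeta)-w(\zeta)\bigr),
$$
where the sum is over all independent subsets of $\Lambda$. Since the entropy of $\mu_\Lambda$ is at most $|\Lambda|\log2$,
\begin{equation}\label{eq:range}
-(M+1)|\Lambda|\le\Phi_\Lambda(\mu)\le0 .
\end{equation}

\begin{lemma}\label{lem:free}
Let $K=D\log(1+1/\kappa)$. Let $\Lambda_0\subset\Lambda$ be such that $\N_i\subset\Lambda$ for all $i\in\Lambda_0$. Then, for $t\ge1$,
$$
\frac{d}{dt}\Phi_\Lambda(\mu_t)\le-\sum_{i\in\Lambda_0}H_i^\Lambda(\mu_t)+K\sum_{i\in\Lambda\setminus\Lambda_0}J_i^\Lambda(\mu_t).
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:free}]
Write $\mu=\mu_t$, $a=a_i^\Lambda(\zeta)$, $b=b_i^\Lambda(\zeta)$ and $\hat a=p_i\mu_\Lambda(\zeta)$. All three numbers are positive. The net flow from $\zeta$ to $\zeta\cup\{i\}$ is $a-b$, and so
\begin{align}
\frac{d}{dt}\Phi_\Lambda(\mu_t)
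&=\sum_{i\in\Lambda}\sum_\zeta(a-b)\Bigl(\log\frac{\mu_\Lambda(\zeta\cup\{i\})}{\mu_\Lambda(\zeta)}-w_i\Bigr)
=\sum_{i\in\Lambda}\sum_\zeta(a-b)\log\frac{b}{\hat a}\notag\\
&=\sum_{i\in\Lambda}\sum_\zeta\Bigl(-(a-b)\log\frac ab+(b-a)\log\frac{\hat a}{a}\Bigr).\label{eq:derivative}
\end{align}
Here $(a-b)\log(a/b)\ge(a-b)^2/\max\{a,b\}\ge(\sqrt a-\sqrt b)^2$. If $i\in\Lambda_0$, then $\hat a=a$, and $i$ contributes at most $-H_i^\Lambda$ to \eqref{eq:derivative}.

Now take any $i\in\Lambda$. A schedule $\sigma$ with $\sigma\cap\Lambda=\zeta$ is the union of $\sigma'=\sigma\setminus\N_i$ and a set $\sigma''\subset\N_i$. We have $\sigma'\cap\Lambda=\zeta$, and repeated use of Lemma~\ref{lem:deletion} gives $\mu(\sigma)\le\kappa^{-|\sigma''|}\mu(\sigma')$. Summing over $\sigma'$ and $\sigma''$ shows that $a\le\hat a\le(1+1/\kappa)^Da$. Hence $0\le\log(\hat a/a)\le K$, and $i$ contributes at most $KJ_i^\Lambda$.
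\end{proof}

The next lemma is where two-dimensionality is essential. Its proof follows the scheme of \cite{HS}. For a function $\phi$ of a distribution we write $\langle\phi\rangle=T^{-1}\int_1^T\phi(\mu_t)\,dt$, and for a node $v$ and $n\ge1$ we put
$$
\cE_n(v)=\Bigl\langle\sum_{i\in B_{n-1}(v)}H_i^{B_n(v)}\Bigr\rangle .
$$

\begin{lemma}\label{lem:balance}
Assume (Q). Given an integer $R\ge1$ and $\delta\in(0,1)$, let
\begin{equation}\label{eq:T}
m=\lceil44DK^2/\delta\rceil,\qquad L=2^mR,\qquad T=\lceil2(M+1)DL^2/\delta\rceil .
\end{equation}
Then $\cE_1(v)\le\dots\le\cE_R(v)\le\delta$ for every node $v$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:balance}]
Fix $v$. Let $s_n=|B_n\setminus B_{n-1}|$ and $y_n=\langle\sum_{i\in B_n\setminus B_{n-1}}H_i^{B_n}\rangle$. By \eqref{eq:HJ},
\begin{equation}\label{eq:increment}
0\le y_n\le s_n,\qquad\cE_{n+1}\ge\cE_n+y_n .
\end{equation}
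Integrate Lemma~\ref{lem:free} over $[1,T]$ with $\Lambda=B_n$ and $\Lambda_0=B_{n-1}$. Using \eqref{eq:HJ}, \eqref{eq:range} and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:flux}
\cE_n\le\frac{(M+1)|B_n|}{T}+K\sqrt{2s_ny_n}.
\end{equation}

Suppose that $\cE_R>\delta$, and let $R\le n\le L$. The first term on the right of \eqref{eq:flux} is at most $\delta/2<\cE_n/2$, so that $\cE_n^2\le8K^2s_ny_n$. In particular $s_n$ and $y_n$ are positive, and $\cE_n\le3Ks_n$. As $K\ge1$, it follows from \eqref{eq:increment} that
$$
\frac1{\cE_n}-\frac1{\cE_{n+1}}\ge\frac1{\cE_n}-\frac1{\cE_n+y_n}=\frac1{\cE_n^2/y_n+\cE_n}\ge\frac1{11K^2s_n}.
$$
For $l=R,2R,\ldots,L/2$, the Cauchy--Schwarz inequality and (Q) give
$$
\sum_{n=l+1}^{2l}\frac1{s_n}\ge\frac{l^2}{|B_{2l}|}\ge\frac1{4D}.
$$
Summing over $n=R+1,\ldots,L$, we obtain $1/\delta>1/\cE_{R+1}\ge m/(44DK^2)$. This contradicts the choice of $m$.
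\end{proof}

\subsection{Local utility maximisation}

Approximate detailed balance in a ball forces the schedule to have nearly maximal weight there. This is a local form of the Gibbs variational principle, which is applied to the whole network in \cite{RSS,SS12}.

\begin{lemma}\label{lem:gibbs}
Fix a node $v$ and an integer $r\ge0$, and let $n=|B_{r+1}|$. For every distribution $\mu$ of the schedule and every $\bar\nu\in\C$,
$$
\sum_{i\in B_r}w_i\,\mu(i\in\sigma)\ge\sum_{i\in B_{r-1}}w_i\nu_i-n-4e^{Mn}\sum_{i\in B_r}J_i^{B_{r+1}}(\mu).
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:gibbs}]
Let $\Lambda=B_{r+1}$ and $J=\sum_{i\in B_r}J_i^\Lambda(\mu)$. For independent sets $\zeta\subset\Lambda$ put $\varphi(\zeta)=\mu_\Lambda(\zeta)e^{-w(\zeta\cap B_r)}$. If $i\in B_r$ and $\zeta\cap\N_i=\emptyset$, then
$$
a_i^\Lambda(\zeta)-b_i^\Lambda(\zeta)=p_ie^{w(\zeta\cap B_r)}\bigl(\varphi(\zeta)-\varphi(\zeta\cup\{i\})\bigr),
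$$
and the factor in front of the bracket is at least $1/2$. Removing the elements of $\zeta\cap B_r$ one by one, we find that
\begin{equation}\label{eq:phi}
|\varphi(\zeta)-\varphi(\zeta\setminus B_r)|\le2J\quad\text{for every independent set }\zeta\subset\Lambda .
\end{equation}

Let $\zeta^*$ be an independent subset of $B_{r-1}$ of maximal weight $W$. Then $\sum_{i\in B_{r-1}}w_i\nu_i\le W\le Mn$. No edge joins $B_{r-1}$ to the complement of $B_r$, so $\zeta'=(\zeta\setminus B_r)\cup\zeta^*$ is independent. Applying \eqref{eq:phi} to $\zeta$ and to $\zeta'$ gives $\varphi(\zeta)\le\varphi(\zeta')+4J\le e^{-W}+4J$. Hence
$$
\log\mu_\Lambda(\zeta)\le w(\zeta\cap B_r)-W+\log(1+4e^WJ).
$$
Average this inequality with respect to $\mu_\Lambda$. The left-hand side becomes at least $-n\log2$, and the last term is at most $4e^{Mn}J$.
\end{proof}

We can now state our substitute for \eqref{eq:source}.

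\begin{theorem}\label{thm:local}
Assume (Q). Given $M\ge1$ and an integer $R\ge1$, let $T$ be defined by \eqref{eq:T} with $\delta=e^{-2MDR^2}/32$. Consider the auxiliary system with any weights in $[0,M]$ and any initial schedule, and let
$$
\tilde\psi_i=\frac1T\int_0^T\mu_t(i\in\sigma)\,dt .
$$
Then, for every node $v$, every $r=0,\ldots,R-1$ and every $\bar\nu\in\C$,
$$
\sum_{i\in B_r(v)}w_i\tilde\psi_i\ge\sum_{i\in B_{r-1}(v)}w_i\nu_i-3|B_{r+1}(v)| .
$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $n=|B_{r+1}|\le DR^2$. Apply Lemma~\ref{lem:gibbs} to $\mu_t$, integrate over $[1,T]$ and divide by $T$. By \eqref{eq:HJ} and the Cauchy--Schwarz inequality,
$$
\sum_{i\in B_r}w_i\tilde\psi_i\ge\sum_{i\in B_{r-1}}w_i\nu_i-\frac{Mn}{T}-n-4e^{Mn}\sqrt{2n\,\cE_{r+1}(v)} .
$$
We have $T\ge M$. By Lemma~\ref{lem:balance}, $\cE_{r+1}(v)\le\delta$, so the last term is at most $\sqrt n$ in absolute value.
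\end{proof}

\begin{remark}
The time $T$ depends on $M$, but the error $3|B_{r+1}|$ does not. This will allow us to take $M$ so large that a single node of weight $M$ outweighs all the errors around it.
\end{remark}

\section{Finite networks: stability analysis and delay bounds}\label{sec:finite}

We return to the model of Section~\ref{sec:model}, and assume (Q) and (L) throughout this section.

\subsection{Choice of parameters}\label{sec:parameters}

Let $\beta=1-\varepsilon/2$, $S=8D/\varepsilon^2$ and
$$
\tau(l)=(1-\beta)\sum_{r\ge l}\beta^rD(r+1)^2,\qquad l=0,1,\ldots
$$
Then $\tau(0)=D(1+\beta)/(1-\beta)^2\le S$. From $\beta^k=(1-\beta)\sum_{r\ge k}\beta^r$ and (Q) we get, for every node $v$,
\begin{equation}\label{eq:sums}
\sum_{i:\,d(v,i)\ge l}\beta^{d(v,i)}\le\tau(l),\qquad\text{and in particular}\qquad\sum_i\beta^{d(v,i)}\le S .
\end{equation}
We choose the parameters in the following order:
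\begin{itemize}
\item $r_0$ is the smallest positive integer with $\tau(r_0)\le1/2$;
\item $M=14S\beta^{-r_0}/\varepsilon$;
\item $R$ is the smallest positive integer with $M\tau(R)\le1$;
\item $T$ is the integer given by Theorem~\ref{thm:local} for these $M$ and $R$;
\item $\gamma=1/(256MD^3T^4)$, and $x_*=M/\gamma$ is the point at which $g$ reaches $M$;
\item $C=T+(1+2S)x_*+11SMT$.
\end{itemize}
All of them depend only on $D$ and $\varepsilon$. Since $\tau(l)\le S(l+1)^2e^{-\varepsilon l/2}$ and $\beta^{-1}\le e^{\varepsilon}$, we find in turn that $r_0=O(\varepsilon^{-1}\log(D/\varepsilon))$, $M=(D/\varepsilon)^{O(1)}$ and $R=O(\varepsilon^{-1}\log(D/\varepsilon))$. By \eqref{eq:T}, $\log\log T=O(MDR^2)$. Hence, for an absolute constant $c$,
\begin{equation}\label{eq:size}
C\le\exp\exp\bigl((D/\varepsilon)^c\bigr).
\end{equation}

\subsection{Comparison with the auxiliary system}\label{sec:comparison}

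We use the standard bound on the speed at which influence spreads in a particle system. A {\em chain of length $k$ ending at $i$ by time $t$} is a self-avoiding path $j_0,j_1,\ldots,j_k=i$ such that the clocks of $j_1,\ldots,j_k$ ring at some times $t_1<\dots<t_k\le t$, respectively. Let $I_i(t)$ be the set of the starting points of all such chains; it contains $i$. There are at most $D^k$ paths of length $k$ ending at $i$, and each is a chain with probability at most $t^k/k!$. Every final segment of a chain is a chain, and therefore
\begin{equation}\label{eq:speed}
\P\bigl(I_i(t)\not\subset B_k(i)\bigr)\le\frac{(Dt)^k}{k!}.
\end{equation}

\begin{lemma}\label{lem:coupling}
Start the network from any state $(\bar x,\sigma)$. Let $\tilde\sigma(\cdot)$ be the auxiliary system with weights $w_i=g(x_i)$ and with the same initial schedule, clocks and marks. For every $i$ and every $t\le T$, the probability that $\sigma(t)$ and $\tilde\sigma(t)$ differ at $i$ is at most $1/M$.
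\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:coupling}]
For $t\le T$ we have $|X_j(t)-x_j|\le T$, and hence $|p(g(X_j(t)))-p(w_j)|\le\gamma T$. Call a ring at $j$ {\em exceptional} if its mark is within $\gamma T$ of $p(w_j)$. If the two schedules differ at a node, then either its last ring was exceptional, or they differed at one of its neighbours just before that ring. Following this alternative backwards in time and erasing loops, we see that a difference at $i$ requires an exceptional ring during $[0,T]$ at a node of $I_i(T)$.

Take $k=8DT$ in \eqref{eq:speed}. Then $(DT)^k/k!\le(e/8)^k\le e^{-k}\le1/(2M)$, because $T\ge M$. The expected number of exceptional rings in $B_k(i)$ during $[0,T]$ is at most $Dk^2\cdot T\cdot2\gamma T=1/(2M)$.
\end{proof}

\subsection{Drift estimate}

As in \cite{ShSt}, the Lyapunov function is built from a primitive of $g$. We attach one such function to each node $v$:
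$$
G(x)=\int_0^xg(y)\,dy,\qquad F_v(\bar x)=\sum_i\beta^{d(v,i)}G(x_i).
$$

\begin{lemma}\label{lem:drift}
For every initial state $(\bar x,\sigma)$ and every node $v$, we have $|F_v(\bar X(T))-F_v(\bar x)|\le SMT$ and
\begin{equation}\label{eq:drift}
\E F_v(\bar X(T))-F_v(\bar x)\le T\Bigl(6S-\frac\varepsilon2\sum_i\beta^{d(v,i)}g(x_i)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:drift}]
The first claim follows from $0\le g\le M$, $|X_i(T)-x_i|\le T$ and \eqref{eq:sums}.

Let $w_i=g(x_i)$ and $\psi_i=T^{-1}\int_0^T\P(i\in\sigma(t))\,dt$. By \eqref{eq:dynamics}, $\E X_i(T)-x_i=T(\lambda_i-\psi_i)+\E U_i$, where $U_i\le T$ is the time in $[0,T]$ during which node $i$ is active and empty. If $x_i\ge T$, then $U_i=0$. Otherwise $w_i\le\gamma T$. In both cases $w_iU_i\le\gamma T^2$. Since $g$ is $\gamma$-Lipschitz,
\begin{equation}\label{eq:driftG}
\E G(X_i(T))-G(x_i)\le w_i\bigl(\E X_i(T)-x_i\bigr)+\frac{\gamma T^2}2\le T\bigl(w_i(\lambda_i-\psi_i)+1\bigr).
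\end{equation}

By Lemma~\ref{lem:coupling}, $w_i|\psi_i-\tilde\psi_i|\le1$. Together with Theorem~\ref{thm:local}, this gives
$$
\sum_{i\in B_r(v)}w_i\psi_i\ge\sum_{i\in B_{r-1}(v)}w_i\nu_i-\bigl(4+M\,\I(r\ge R)\bigr)D(r+1)^2
$$
for $r<R$. For $r\ge R$ the same inequality holds because its right-hand side is negative. Multiply by $(1-\beta)\beta^r$ and sum over $r\ge0$. As $4\tau(0)+M\tau(R)\le5S$, the result is
\begin{equation}\label{eq:discounted}
\sum_i\beta^{d(v,i)}w_i(\psi_i-\beta\nu_i)\ge-5S .
\end{equation}
By (L), $\beta\nu_i\ge\nu_i-\varepsilon/2\ge\lambda_i+\varepsilon/2$. It remains to multiply \eqref{eq:driftG} by $\beta^{d(v,i)}$, sum over $i$, and apply \eqref{eq:discounted} and \eqref{eq:sums}.
\end{proof}

\subsection{Stability and moment bounds}

\begin{theorem}\label{thm:main}
Given $D$ and $\varepsilon$, choose $M$, $\gamma$ and $C$ as in Section~\ref{sec:parameters}, so that \eqref{eq:size} holds. Consider any finite network satisfying (Q) and (L). If the queues are initially empty, then
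\begin{equation}\label{eq:tail}
\P(X_i(t)>C+y)\le e^{-y/C}\quad\text{for all }i\in\N,\ t\ge0,\ y\ge0 .
\end{equation}
Moreover, the network is stable, and its stationary queue lengths satisfy the same bound.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let
$$
\theta=\frac1{2SM^2T},\qquad\eta=\theta ST=\frac1{2M^2},\qquad Z_v(\bar x)=e^{\theta F_v(\bar x)}\ge1 .
$$
Fix an initial state $(\bar x,\sigma)$. Call $v$ {\em quiet} if $x_i<x_*$ for all $i$ with $d(v,i)<r_0$. If $v$ is not quiet, the right-hand side of \eqref{eq:drift} is at most $T(6S-\varepsilon\beta^{r_0}M/2)=-ST$. If $v$ is quiet, it is at most $6ST$. The increment of $\theta F_v$ is bounded in absolute value by $\theta SMT\le1$, and $(\theta SMT)^2=\eta/2$. Using $e^z\le1+z+z^2$ for $|z|\le1$, we obtain
\begin{equation}\label{eq:exp}
\E Z_v(\bar X(T))\le\Bigl(1-\frac\eta2\Bigr)Z_v(\bar x)+7\eta\,Z_v(\bar x)\,\I(v\text{ is quiet}).
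\end{equation}

At a quiet node, $Z_v$ can be large only because of distant queues, and at those queues $Z$ is much larger still. To make this precise, put $c_{vi}=2\beta^{d(v,i)}\I(d(v,i)\ge r_0)$ for $i\ne v$, and $c_{vv}=1-\sum_{i\ne v}c_{vi}$. By \eqref{eq:sums} and the choice of $r_0$, this is a symmetric stochastic matrix. We have $G(x_*)\le Mx_*$ and $G(x_i)\le F_i(\bar x)$. Hence, for a quiet $v$,
$$
F_v(\bar x)\le SMx_*+\frac12\sum_ic_{vi}F_i(\bar x).
$$
Let $A=14e^{\theta SMx_*}$. By Jensen's inequality, for a quiet $v$,
$$
14Z_v(\bar x)\le A\sum_ic_{vi}\sqrt{Z_i(\bar x)}\le\frac12\Bigl(A^2+\sum_ic_{vi}Z_i(\bar x)\Bigr).
$$
Substituting this into \eqref{eq:exp} gives, for all nodes and all initial states,
\begin{equation}\label{eq:contraction}
\E Z_v(\bar X(T))\le\Bigl(1-\frac\eta2\Bigr)Z_v(\bar x)+\frac\eta4\sum_ic_{vi}Z_i(\bar x)+\frac\eta4A^2 .
\end{equation}

Now start with empty queues, and let $u_k=\max_v\E Z_v(\bar X(kT))$. Then $u_0=1$, and \eqref{eq:contraction} with the Markov property gives $u_{k+1}\le(1-\eta/4)u_k+\eta A^2/4$. Therefore $u_k\le A^2$ for all $k$. We have $F_i(\bar x)\ge G(x_i)\ge M(x_i-x_*)$, and $X_i(t)\le X_i(kT)+T$ for $k=\lfloor t/T\rfloor$. By Markov's inequality,
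$$
\P(X_i(t)>T+x_*+z)\le A^2e^{-\theta Mz},\qquad z\ge0 .
$$
Since $2\log A/(\theta M)\le2Sx_*+11SMT$ and $1/(\theta M)=2SMT\le C$, this proves \eqref{eq:tail}.

We turn to stability. The columns of $(c_{vi})$ also sum to $1$. Summing \eqref{eq:contraction} over $v$, we see that $Z=\sum_vZ_v$ satisfies
\begin{equation}\label{eq:foster}
\E Z(\bar X(T))\le\Bigl(1-\frac\eta4\Bigr)Z(\bar x)+\frac\eta4|\N|A^2 .
\end{equation}
The sublevel sets of $Z$ are bounded. Let $o$ be the state with empty queues and empty schedule. From any bounded set of states, $o$ is reached at a fixed multiple of $T$ with probability bounded away from zero. Indeed, it suffices that no packets arrive, that all nodes become inactive, and that each node in turn is then the only active node for long enough to empty its queue. This has positive probability since $\lambda_i<1$ and the weights lie in $[0,M]$. Also, from $o$ the network is again at $o$ one time unit later with positive probability.

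Thus bounded sets are small for the chain observed at multiples of $T$. By \eqref{eq:foster} and the Foster--Lyapunov criterion \cite[Chapter 11]{MT}, the expected time to reach, or return to, the atom $o$ is finite from every state. So the chain at integer times is positive Harris recurrent and aperiodic, and it converges to its stationary distribution in total variation \cite[Chapter 13]{MT}. The bound \eqref{eq:tail} passes to the limit.
\end{proof}

Little's law would now give a delay bound which deteriorates as $\lambda_i\to0$. A direct argument avoids this.

\begin{corollary}\label{cor:delay}
In the setting of Theorem~\ref{thm:main}, with either empty initial queues or a stationary initial state,
$$
\E X_i(k)\le2C,\qquad\E\max_iX_i(k)\le C(2+\log|\N|),\qquad k=0,1,\ldots
$$
The expected delay of a packet arriving at any given node and time is at most $4(C+1)(4e^{M+2})^D$.
\end{corollary}

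\begin{proof}[Proof of Corollary \ref{cor:delay}]
The first two bounds follow by integrating \eqref{eq:tail}, after a union bound in the second case.

Suppose that a packet arrives at node $i$ at time $k$. This event is independent of $X_i(k-1)$, and the packet has left once node $i$ has been active for a further $\lceil X_i(k-1)\rceil+1$ time units. The mean of this number is at most $2C+2$. Divide the time after $k$ into intervals of length $2$. Call an interval {\em good} if each clock in $\N_i$ rings exactly once in it, the neighbours of $i$ ring in its first quarter with marks above $p(M)$, and $i$ rings in its second quarter with a mark below $1/2$. Node $i$ is active throughout the second half of a good interval. The intervals are good independently of each other and of the past, each with probability at least $(e^{-M-2}/4)^D$. The claim follows.
\end{proof}

\begin{remark}
Lemma~\ref{lem:drift} holds for every initial schedule. Hence \eqref{eq:tail} remains true if all nodes are switched off at times $T,2T,\ldots$. So the unlocking mechanism of \cite{LM}, combined with our weights, also keeps the queues bounded independently of the size in general two-dimensional networks. We do not obtain the polynomial dependence on $1/(1-\rho)$ which the mean-field analysis of \cite{LM} gives for the torus.
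\end{remark}

\section{Stability analysis of infinite networks}\label{sec:infinite}

\subsection{Model and continuity}\label{sec:construction}

Let the conflict graph be countably infinite and satisfy (Q). In Condition (L), $\bar\nu\in\C$ now means that the restriction of $\bar\nu$ to each finite induced subgraph belongs to the set $\C$ of that subgraph. The state $Y=(\bar X,\sigma)$ takes values in a closed subset of $\mathbb R_+^\N\times\{0,1\}^\N$, with the product topology.

The process is constructed from the same clocks, marks and arrivals as before. To find the trajectory of node $i$ up to time $t$, we need its own data and the status of its neighbours just before each of its rings. The same is then needed for these neighbours, up to those earlier times, and so on. This recursion visits only nodes of $I_i(t)$. By \eqref{eq:speed} that set is almost surely finite, so the recursion terminates and defines a Markov chain $Y(k)$, $k=0,1,\ldots$. It produces the same trajectory of node $i$ on every induced subgraph containing $I_i(t)$.

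Let $\N^{(n)}$ be finite sets increasing to $\N$. Let $Y^{(n)}(\cdot)$ be the process on the subgraph induced by $\N^{(n)}$, with all other nodes regarded as empty and inactive. The next lemma verifies, over one time step, the continuity property used in \cite{ShSt}.

\begin{lemma}\label{lem:continuity}
Let all these processes use the same clocks, marks and arrivals, independent of the initial states. If $Y^{(n)}(0)\to Y(0)$ almost surely, then $Y^{(n)}(1)\to Y(1)$ almost surely.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:continuity}]
Fix $i$, and consider the finitely many rings used by the recursion for node $i$ up to time $1$. In the infinite network each mark is independent of the threshold $p(g(X_j(t)))$ with which it is compared. So, almost surely, none of these marks equals its threshold.

For large $n$ we have $I_i(1)\subset\N^{(n)}$, and the initial schedules agree on $I_i(1)$. As long as a node has had the same status in both processes, the difference between its two queue lengths does not increase. As $p\circ g$ is continuous, induction over the rings in order of time shows that, for large $n$, all these rings have the same outcome in both processes. Then node $i$ has the same status in both throughout $[0,1]$, and $|X_i^{(n)}(1)-X_i(1)|\le|X_i^{(n)}(0)-X_i(0)|\to0$.
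\end{proof}

\subsection{Stability analysis}

\begin{theorem}\label{thm:infinite}
Consider an infinite network satisfying (Q) and (L), with the parameters of Section~\ref{sec:parameters}. If the queues are initially empty, then \eqref{eq:tail} holds. The network is stable, and has a stationary distribution under which $\P(X_i>C+y)\le e^{-y/C}$ for all $i$ and all $y\ge0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Passing to an induced subgraph does not decrease distances. Hence every network on $\N^{(n)}$ satisfies (Q) and (L) with the same $D$ and $\varepsilon$, and Theorem~\ref{thm:main} applies to it. If these networks start from the restrictions of the given initial state, then $X_i^{(n)}(t)=X_i(t)$ for all large $n$. This proves the first claim.

Now let each $Y^{(n)}(0)$ have its stationary distribution. By Theorem~\ref{thm:main} these distributions are tight in the product topology, so a subsequence converges weakly to some $\pi$. By Skorohod's representation we may assume that $Y^{(n)}(0)\to Y(0)$ almost surely along this subsequence, where $Y(0)$ has distribution $\pi$. By Lemma~\ref{lem:continuity}, $Y^{(n)}(1)\to Y(1)$. Since $Y^{(n)}(1)$ and $Y^{(n)}(0)$ are identically distributed, $Y(1)$ also has distribution $\pi$. Finally, the set $\{x_i>C+y\}$ is open, so the tail bound is preserved under weak convergence.
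\end{proof}

For example, on the lattice $\mathbb Z^2$ the theorem applies to any arrival rates such that $\lambda_i+\lambda_j\le1-2\varepsilon$ for all adjacent $i$ and $j$.

\section{Other networks}\label{sec:other}

\subsection{Polynomial growth}

We do not know whether Theorem~\ref{thm:main} extends to three-dimensional networks. Without Lemma~\ref{lem:balance} we can still control most of the nodes.

\begin{theorem}\label{thm:poly}
For all $D$, $\varepsilon$, $\Delta\ge1$ and $\chi\in(0,1)$ there are $M$, $\gamma$ and $C$ with the following property. In every finite network which satisfies (L), has $|B_r(v)|\le Dr^\Delta$ for all $v$ and $r\ge1$, and starts with empty queues,
$$
\limsup_{t\to\infty}\frac1{t\,|\N|}\int_0^t\sum_i\P(X_i(s)>C)\,ds\le\chi .
$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Define $\tau$ with $(r+1)^\Delta$ in place of $(r+1)^2$. Let $S=\tau(0)$ and $M=16S/(\varepsilon\chi)$. Choose $R$ with $M\tau(R)\le1$, let $\delta=e^{-2MDR^\Delta}/32$, and take an integer $T\ge M(M+1)DR^\Delta/\delta$. Let $\gamma$ be so small that $2\gamma T^2D(8DT)^\Delta\le1/(2M)$. The proof of Lemma~\ref{lem:coupling} then applies unchanged.

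Fix an initial state, and consider the auxiliary system with $w_i=g(x_i)$. Lemma~\ref{lem:free} with $\Lambda_0=\Lambda=\N$, together with \eqref{eq:range}, gives $\langle\sum_iH_i^\N\rangle\le(M+1)|\N|/T$. Each node lies in at most $DR^\Delta$ of the balls $B_{R-1}(v)$. By \eqref{eq:HJ},
$$
\sum_v\cE_R(v)\le DR^\Delta(M+1)|\N|/T\le\delta|\N|/M .
$$
Thus $\cE_R(v)\le\delta$ for all but at most $|\N|/M$ nodes $v$. When $\cE_R(v)\le\delta$, the proofs of Theorem~\ref{thm:local} and Lemma~\ref{lem:drift} give \eqref{eq:drift} for this $v$. For any other node the drift is at most $SMT\le T(2SM-\varepsilon g(x_v)/2)$. Therefore
$$
\sum_v\bigl(\E F_v(\bar X(T))-F_v(\bar x)\bigr)\le T\Bigl(8S|\N|-\frac\varepsilon2\sum_vg(x_v)\Bigr).
$$
Add these inequalities over $n$ successive periods, starting from empty queues. Since $F_v\ge0$,
$$
\frac1{n|\N|}\sum_{k<n}\sum_v\E g(X_v(kT))\le\frac{16S}\varepsilon=\chi M .
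$$
As $g(x)=M$ for $x\ge M/\gamma$, the claim holds with $C=M/\gamma+T$.
\end{proof}

\subsection{Trees}

A bound on the degrees cannot replace (Q) in Theorem~\ref{thm:main}. The reason is the familiar one that, in bounded time, a local algorithm cannot distinguish a tree from a graph of large girth. We use the following result of Bollob\'as \cite{Bollobas}: there is $\alpha<1/2$ such that there exist $3$-regular graphs of arbitrarily large girth in which no independent set contains more than a fraction $\alpha$ of the nodes. Note that on a tree the rates $\lambda_i\equiv\lambda<1/2$ satisfy (L) with $\varepsilon=1/2-\lambda$.

\begin{theorem}\label{thm:trees}
Let $\lambda_i\equiv\lambda\in(\alpha,1/2)$, let $g$ be any measurable weight function, and start with empty queues and an empty schedule. Then the supremum of $\E X_i(t)$ over all finite trees of degree at most $3$, all nodes $i$ and all times $t$ is infinite.
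\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
Fix an integer $t$, and choose $k$ with $t(4t)^k/k!\le1$. Take one of the above graphs with girth larger than $2k+1$. At most a fraction $\alpha$ of its nodes is active at any time, so some node $i$ has $\E X_i(t)\ge(\lambda-\alpha)t$. The ball $B_k(i)$ induces a tree. By the recursion of Section~\ref{sec:construction}, $X_i(t)$ is the same on the graph and on this tree whenever $I_i(t)\subset B_k(i)$. Since $X_i(t)\le t$, inequality \eqref{eq:speed} with $D=4$ shows that $\E X_i(t)\ge(\lambda-\alpha)t-1$ on the tree. As $t$ is arbitrary, the supremum is infinite.
\end{proof}

\end{document}
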